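\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\Co}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\spin}{\mathfrak{spin}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\beps}{\bar\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\alt}{alt}
\DeclareMathOperator{\pr}{pr}
\begin{document}

\title{A direct proof of the classification of Lorentzian Berger algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A weakly-irreducible subalgebra of $\so_{1,n+1}$ with an invariant isotropic line is a Berger algebra exactly when its orthogonal part $\h\subset\so_n$ is a Riemannian holonomy algebra. A.~S.~Galaev proved this for $n\le9$ with the help of a computer, and T.~Leistner proved it for all $n$ by a case-by-case study of representations. We give a short proof for all $n$. It rests on one identity, which relates the Bianchi map on $\Real^n\otimes\h$ to a Casimir operator. Neither Berger's list nor the classification of symmetric spaces is used. We also give a short derivation of Galaev's description of the spaces of curvature tensors.
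\end{abstract}

{\bf Mathematical subject codes:} 53C29, 53C50

\section*{Introduction}

By the Ambrose--Singer theorem \cite{AS}, a holonomy algebra is spanned by the values of its algebraic curvature tensors. Linear Lie algebras with this property are called Berger algebras, and finding them is the algebraic part of the holonomy problem. In Lorentzian signature the essential case is that of an algebra $\g\subset\so_{1,n+1}$ that leaves invariant an isotropic line but no proper nondegenerate subspace. L.~B\'erard Bergery and A.~Ikemakhen \cite{BI} sorted these algebras into four types, each built from a subalgebra $\h\subset\so_n$, the orthogonal part of $\g$.

Galaev \cite{G1} expressed the curvature tensors of $\g$ through the space $\cP(\h)$ of linear maps $\Real^n\to\h$ satisfying a cyclic identity. He deduced that $\g$ is a Berger algebra precisely when the values of these maps span $\h$; such an $\h$ is called weak-Berger. He then listed irreducible subalgebras of $\so_n$ for $n\le9$ and solved the remaining linear systems by computer. His conclusion was that, in these dimensions, {\it $\g$ is a Berger algebra if and only if $\h$ is a Riemannian holonomy algebra.}

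Leistner \cite{Le} proved this for all $n$. For unitary representations he used the classification of linear Lie algebras with nonzero first prolongation. For the others he derived conditions on the weights and examined the simple and semisimple algebras in turn. In \cite{G3} Galaev asked for a simple direct proof. Using Tanaka prolongations and classification results on prolongations, he gave one for semisimple non-simple algebras of real type, and left the problem open for simple algebras.

We prove the theorem for all $n$ (Theorem 5) as follows. Define the maps $w(x\otimes a)=x\wedge a$ and $c(x\otimes a)=ax$ on $\Real^n\otimes\h$, so that $\cP(\h)=\ker w$. A three-line calculation gives
$$w^*w+c^*c=1-\Omega,$$
where $\Omega$ is the mixed term of the Casimir operator of $\Real^n\otimes\h$. Let $\h$ be irreducible and weak-Berger. If $c$ does not vanish on $\cP(\h)$, the identity yields {\it an explicit invariant curvature tensor}, hence a symmetric space with holonomy algebra $\h$. If $c$ vanishes on $\cP(\h)$, then $\cP(\h)$ is the eigenspace of $\Omega$ for its largest eigenvalue. It therefore contains a product $v\otimes a$ of highest weight vectors. Now $v\wedge a=0$, so {\it $a$ has rank two and $a\otimes a$ is a curvature tensor.} Thus $\h$ is a Berger algebra, and no classification has been needed. In the second case the long roots of $\h$ can be written down in coordinates, and we recognize $\h$ as $\so_n$, $\su_m$, $\fsp_m$, $G_2$ or $\spin_7$.

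Several ingredients come from earlier work. The contraction $c$ was introduced in \cite{G2}. That paper also observes that a product of highest weight vectors in $\cP(\h)$ gives a root vector $a$ of rank two and the curvature tensor $a\otimes a$; the other components of $\Real^n\otimes\h$ are excluded there case by case. The division into our two cases, and the projection onto $\h$ as a candidate for the invariant tensor when $\h$ is simple, are proposed in \cite{G3}. Up to sign, $\Omega$ is Gauduchon's conformal weight operator, whose expression by Casimir operators is standard, see \cite{SW}. An analogous eigenvalue description of Ricci-flat curvature tensors appears in \cite{Ha}. Our contribution is to use the identity above to settle both cases.

We take from the literature the Ambrose--Singer theorem, the four types of \cite{BI}, the existence of certain Riemannian metrics, and textbook facts on roots and highest weights. All the results of \cite{G1} that we need are proved here. Theorems 3, 4 and 5 are numbered as in that paper.

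\section{Preliminaries}

Let $V=\Real p\oplus E\oplus\Real q$ be a Minkowski space. Here $E$ is Euclidean with orthonormal basis $e_1,\dots,e_n$, the vectors $p,q$ are isotropic and orthogonal to $E$, and $\ip pq=1$. We identify $\Lambda^2V$ with $\so(V)$ by
$$(x\wedge y)z=\ip xz y-\ip yz x.$$
Exterior powers carry the determinant inner product. Thus $\ip a{x\wedge y}=\ip{ax}y$ and $\ip ab=-\frac12\tr(ab)$ for $a,b\in\so(V)$. (The sign of the metric and the normalization on bivectors are different in \cite{G1}. This affects only constant factors in formulas.) Put $D=q\wedge p$. The stabilizer of the line $\Real p$ is
$$\so(V)_{\Real p}=\Real D\oplus\so(E)\oplus p\wedge E.$$

{\bf Definition 1.} {\it A subalgebra $\g\subset\so(V)_{\Real p}$ is weakly-irreducible if $0$ and $V$ are its only nondegenerate invariant subspaces. Its orthogonal part is its projection to $\so(E)$.}

{\bf Theorem 1} \cite{BI}. {\it For a suitable choice of $E$ and $q$, a weakly-irreducible subalgebra of $\so(V)_{\Real p}$ with orthogonal part $\h$ is one of
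\begin{align*}
\g_1^\h&=\Real D+\h+p\wedge E,&
\g_3^{\h,\varphi}&=\{a+\varphi(a)D:a\in\h\}+p\wedge E,\\
\g_2^\h&=\h+p\wedge E,&
\g_4^{\h,\psi}&=\{a+p\wedge\psi(a):a\in\h\}+p\wedge E'.
\end{align*}
In the last type $E=E'\oplus E''$ is an orthogonal sum, $E''\ne0$ and $\h\subset\so(E')$. The linear maps $\varphi:\h\to\Real$ and $\psi:\h\to E''$ are surjective and vanish on $[\h,\h]$.}

Below, $\sum_{\rm cyc}$ denotes the sum over cyclic permutations of $x,y,z$.

{\bf Definition 2.} {\it For subalgebras $\g\subset\so(V)$ and $\h\subset\so(E)$ put
\begin{align*}
\R(\g)&=\{R\in\Hom(\Lambda^2V,\g):\textstyle\sum_{\rm cyc}R(x\wedge y)z=0\},\\
\cP(\h)&=\{P\in\Hom(E,\h):\textstyle\sum_{\rm cyc}\ip{P(x)y}z=0\},
\end{align*}
and define $\R(\h)$ in the same way as $\R(\g)$, with $E$ in place of $V$. An algebra spanned by the values of the elements of its space $\R$ is a Berger algebra. If $\h$ is spanned by the values of the elements of $\cP(\h)$, it is a weak-Berger algebra.}

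The usual pair symmetry of a curvature tensor says that $R\in\R(\g)$ is self-adjoint on $\Lambda^2V$. As its image lies in $\g$, it is an element of $S^2\g$, where $a\otimes b$ acts by $\xi\mapsto\ip b\xi a$. Put $\alt(a\otimes b)=a\wedge b\in\Lambda^4V$. For every $R\in S^2\g$ we have
$$\tfrac12(\alt R)(x,y,z,u)=\sum_{\rm cyc}\ip{R(x\wedge y)z}u=\sum_{\rm cyc}\ip{R(x\wedge u)y}z.$$
Hence $\R(\g)=S^2\g\cap\ker\alt$. Likewise, for $R\in S^2\h$,
\begin{equation}\label{RP}
R\in\R(\h)\iff R(\cdot\wedge u)\in\cP(\h)\ \text{ for all }u\in E.
\end{equation}

We shall need the following existence results.

{\bf Theorem 2.} (I) (\'E.~Cartan, see \cite[Chapters 7 and 10]{Be}.) {\it If $\R(\h)$ contains an $\h$-invariant element $S$ with image $\h$, then $\h$ is the holonomy algebra of a Riemannian symmetric space, namely the one defined by the Lie algebra $\h\oplus E$ with $[x,y]=-S(x\wedge y)$ for $x,y\in E$.}

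(II) (The round sphere; \cite{Ca}; \cite{Br}.) {\it The algebras $\so_n$, $\su_m\subset\so_{2m}$, $\fsp_m\subset\so_{4m}$, $G_2\subset\so_7$ and $\spin_7\subset\so_8$ are Riemannian holonomy algebras.}

\section{Main results}

Fix a subalgebra $\h\subset\so(E)$. To the data
$$\lambda\in\Real,\quad l\in E,\quad T\in S^2E,\quad P\in\cP(\h),\quad R_0\in\R(\h)$$
we attach the map $R:\Lambda^2V\to\g_1^\h$ given, for $x\in E$ and $\xi\in\Lambda^2E$, by
\begin{equation}\label{R}
\begin{aligned}
R(p\wedge q)&=\lambda D+p\wedge l,&\qquad R(q\wedge x)&=\ip lx D+P(x)+p\wedge Tx,\\
R(p\wedge x)&=0,& R(\xi)&=R_0(\xi)+p\wedge P^*\xi.
\end{aligned}
\end{equation}
A star denotes the adjoint map.

{\bf Theorem 3.} {\it Formulas \eqref{R} define isomorphisms}

(I) $\R(\g_1^\h)\simeq\R(\h)\oplus\cP(\h)\oplus S^2E\oplus E\oplus\Real$;

(II) $\R(\g_2^\h)\simeq\R(\h)\oplus\cP(\h)\oplus S^2E$, {\it where $\lambda=0$ and $l=0$};

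(III) $\R(\g_3^{\h,\varphi})\simeq\R(\ker\varphi)\oplus\cP(\h)\oplus S^2E$, {\it where $\lambda=0$ and $\ip l\cdot=\varphi P$};

(IV) $\R(\g_4^{\h,\psi})\simeq\R(\ker\psi)\oplus\cP(\h)\oplus S^2E'$, {\it where $\lambda=0$, $l=0$ and $T=T'+\psi P+(\psi P)^*$ with $T'\in S^2E'$.}

{\bf Corollary 1.} {\it A weakly-irreducible subalgebra of $\so(V)_{\Real p}$ is Berger exactly when its orthogonal part is weak-Berger.}

{\bf Theorem 4.} {\it Let $\h$ be weak-Berger. Write $E$ as an orthogonal sum $E_0\oplus E_1\oplus\dots\oplus E_k$, where $E_0$ consists of all vectors annihilated by $\h$ and the other summands are irreducible. Put $\h_i=\h\cap\so(E_i)$. Then
$$\h=\h_1\oplus\dots\oplus\h_k,\qquad\cP(\h)=\cP(\h_1)\oplus\dots\oplus\cP(\h_k),$$
and $\h_i\subset\so(E_i)$ is an irreducible weak-Berger algebra for each $i\ge1$.}

The main theorem carries no restriction on the dimension.

{\bf Theorem 5.} {\it For a subalgebra $\h\subset\so(E)$ the following are equivalent:}

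(a) {\it $\h$ is a weak-Berger algebra;}

(b) {\it $\h$ is a Berger algebra;}

(c) {\it $\h$ is the holonomy algebra of a Riemannian manifold.}

\noindent{\it Consequently, a weakly-irreducible subalgebra of $\so(V)_{\Real p}$ is a Berger algebra if and only if its orthogonal part satisfies} (c).

\section{Proof of the results}

We begin with an observation from \cite{G1}. Let $F\subset E$ be $\h$-invariant and let $P\in\cP(\h)$. For $x\in F$ and $y,z\in F^\perp$ the cyclic identity reduces to $\ip{P(x)y}z=0$. Therefore
\begin{equation}\label{F}
P(F)\subset\h\cap\so(F).
\end{equation}

\subsection{Proof of Theorem 3 and Corollary 1}

Write $a\odot b=a\otimes b+b\otimes a$. An element of $S^2\g_1^\h$ has a unique expression
$$R=\lambda D\otimes D+D\odot(p\wedge l+A)+\sum_i(p\wedge Te_i)\otimes(p\wedge e_i)+\sum_i(p\wedge e_i)\odot P(e_i)+R_0$$
with $\lambda\in\Real$, $l\in E$, $A\in\h$, $T\in S^2E$, $P\in\Hom(E,\h)$ and $R_0\in S^2\h$. Alternation kills the terms that contain $p$ twice, so
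$$\alt R=2\,q\wedge p\wedge A+2\,p\wedge\sum_ie_i\wedge P(e_i)+\alt R_0.$$
The three terms lie in independent subspaces of $\Lambda^4V$. The value of the 3-form $\sum e_i\wedge P(e_i)$ on $x,y,z$ is $\sum_{\rm cyc}\ip{P(x)y}z$. Thus $R$ is a curvature tensor exactly when $A=0$, $P\in\cP(\h)$ and $R_0\in\R(\h)$. Its values are then given by \eqref{R}. This proves (I).

The other three algebras lie in $\g_1^\h$, so we need only ask when the values \eqref{R} belong to them. This gives (II) and (III) immediately. For type 4 the conditions are
$$\lambda=0,\qquad l=0,\qquad\pr_{E''}T=\psi P,\qquad\pr_{E''}P^*=\psi R_0.$$
By \eqref{F}, $P(E'')=0$. Hence the last condition says that $\psi R_0=0$. The third says that the symmetric map $T-\psi P-(\psi P)^*$ takes values in $E'$. This proves (IV).

Now let $\g$ be of any of the four types. The values of its curvature tensors project to elements $P(x)$ and $R_0(\xi)$ of $\h$. By \eqref{RP}, if $\g$ is Berger, then $\h$ is weak-Berger. Conversely, the values of the tensors with $P=0$ and $R_0=0$ span the kernel of the projection $\g\to\h$, and every $P\in\cP(\h)$ occurs in some element of $\R(\g)$. So if $\h$ is weak-Berger, then $\g$ is Berger. $\Box$

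\subsection{Proof of Theorem 4}

The argument is that of \cite{G1}. By \eqref{F}, each $P\in\cP(\h)$ vanishes on $E_0$ and restricts on $E_i$ to an element of $\cP(\h_i)$. Conversely, an element of $\cP(\h_i)$, extended by zero, lies in $\cP(\h)$. This gives the decomposition of $\cP(\h)$. Since the values of these maps span $\h$, we get $\h=\bigoplus\h_i$, and each $\h_i$ is weak-Berger. It is irreducible because $\h$ acts on $E_i$ through $\h_i$. $\Box$

\subsection{Proof of Theorem 5: construction of curvature tensors}

The Ambrose--Singer theorem gives (c)$\Rightarrow$(b), and \eqref{RP} gives (b)$\Rightarrow$(a). We prove (a)$\Rightarrow$(b) in this subsection and (a)$\Rightarrow$(c) in the next. Properties (b) and (c) are preserved by direct sums and by adding a trivial summand to $E$. By Theorem 4 we may therefore assume that $\h\ne0$ is irreducible.

Identify $P\in\Hom(E,\h)$ with $\sum e_i\otimes P(e_i)\in E\otimes\h$, and define
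$$w(x\otimes a)=x\wedge a\in\Lambda^3E,\qquad c(x\otimes a)=ax\in E.$$
Then $\cP(\h)=\ker w$. Put $\cP_0(\h)=\ker w\cap\ker c$.

Let $(A_s)$ be an orthonormal basis of $\h$, and let $C_U=-\sum A_s^2$ be the Casimir operator of an $\h$-module $U$. It commutes with $\h$, and on a Euclidean module it is symmetric and nonnegative. Put $K=\frac12C_\h$, and denote the operator $1\otimes K$ on $E\otimes\h$ by $K$ as well. Expanding the squares, we get
\begin{equation}\label{Cas}
C_{E\otimes\h}=C_E\otimes1+2K+2\Omega,\qquad\text{where }\ \Omega=-\sum_sA_s\otimes\ad A_s.
\end{equation}
The operator $\Omega$ is symmetric and commutes with $K$.

{\bf Lemma 1.} {\it We have $w^*w+c^*c=1-\Omega$. In particular, all eigenvalues of $\Omega$ are at most $1$, and $\ker(1-\Omega)=\cP_0(\h)$.}

Proof. Let $x,y\in E$ and $a,b\in\h$. Exterior multiplication by $x$ is adjoint to contraction with $x$, so
$$\ip{x\wedge a}{y\wedge b}=\ip a{\ip xy b-y\wedge bx}=\ip xy\ip ab-\ip{ay}{bx}.$$
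Since $a$ and $b$ are skew-symmetric,
$$\ip{ax}{by}-\ip{ay}{bx}=\ip{[a,b]x}y.$$
Since $[a,b]\in\h$ and the inner product is invariant,
$$\ip{[a,b]x}y=\sum_s\ip{A_sx}y\ip{[A_s,a]}b=-\ip{\Omega(x\otimes a)}{y\otimes b}.$$
Together these give $\ip{x\wedge a}{y\wedge b}+\ip{ax}{by}=\ip{(1-\Omega)(x\otimes a)}{y\otimes b}$. $\Box$

Let $\pi:\Lambda^2E\to\h$ be the orthogonal projection.

{\bf Lemma 2.} {\it If $\cP(\h)\ne\cP_0(\h)$, then $S=(1+K)^{-1}\pi$ is an invariant element of $\R(\h)$ with image $\h$.}

Proof. The map $S$ is invariant and symmetric, and its image is $\h$. Only the Bianchi identity needs proof.

We have $c\,C_{E\otimes\h}=C_E\,c=c\,(C_E\otimes1)$, because $c$ is equivariant and $C_E$ commutes with $\h$. So \eqref{Cas} gives $c(K+\Omega)=0$. Taking adjoints, we obtain
$$(1-\Omega)c^*=(1+K)c^*.$$
Choose $P\in\cP(\h)$ with $r=cP\ne0$, and put $Q=(1+K)^{-1}c^*r$. By the last formula and Lemma 1,
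$$(1-\Omega)Q=c^*r=(1-\Omega)P.$$
Hence $P-Q\in\cP_0(\h)$, and so $Q\in\cP(\h)$.

From $\ip{c^*r}{x\otimes a}=\ip r{ax}=\ip{x\wedge r}a$ we see that $Q(x)=S(x\wedge r)$. Thus the invariant subspace $\{u\in E:S(\cdot\wedge u)\in\cP(\h)\}$ contains $r\ne0$. By irreducibility it equals $E$, and \eqref{RP} gives $S\in\R(\h)$. $\Box$

The compact Lie algebra $\h$ is the orthogonal sum of its center and its simple ideals. We denote complexification by a subscript $\Co$ and extend all maps complex linearly.

{\bf Lemma 3.} {\it Let $\f$ be the center or a simple ideal of $\h$. Suppose that some element of $\cP_0(\h)$ has a nonzero component in $E\otimes\f$. Then $\f$ is simple, and a highest root vector $a\in\f_\Co$ has the form $v\wedge u$ with $v,u\in E_\Co$. In particular, $a$ has rank two on $E_\Co$.}

Proof. Choose the basis $(A_s)$ adapted to the ideals. The operator $\Omega$ preserves $E\otimes\f$ and its orthogonal complement, and only the terms with $A_s\in\f$ act on $E\otimes\f$. By Lemma 1 and the hypothesis, the largest eigenvalue of $\Omega$ on $E\otimes\f$ is $1$. If $\f$ were the center, $\Omega$ would vanish there. So $\f$ is simple.

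Choose an irreducible $\f$-submodule $U\subset E_\Co$ such that the eigenvalue $1$ occurs on $U\otimes\f_\Co$. Let $v\in U$ be a highest weight vector and $\mu$ its weight. Let $\theta$ be the highest root and $\rho$ half the sum of the positive roots. On an irreducible module of highest weight $\nu$, the Casimir operator of $\f$ equals $\kappa(\nu)=\ip\nu{\nu+2\rho}$. By \eqref{Cas}, applied to $\f$, the operator $2\Omega$ acts on a component of $U\otimes\f_\Co$ of highest weight $\nu$ as the scalar $\kappa(\nu)-\kappa(\mu)-\kappa(\theta)$. Moreover,
$$\kappa(\mu+\theta)-\kappa(\nu)=\ip{\mu+\theta-\nu}{\mu+\theta+\nu+2\rho}\ge0,$$
since the first argument is a sum of positive roots and the second is dominant. The largest eigenvalue is therefore attained on $v\otimes a$, that is, $\Omega(v\otimes a)=v\otimes a$. Lemma 1 gives $v\wedge a=0$, which means that $a=v\wedge u$ for some $u$. $\Box$

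Now let $\h$ be weak-Berger. If $\cP(\h)\ne\cP_0(\h)$, then Lemma 2 gives (b), and Theorem 2(I) gives (c).

If $\cP(\h)=\cP_0(\h)$, then by Lemma 3 the algebra $\h$ is semisimple, and the highest root vector $a$ of each simple ideal $\f$ has the form $v\wedge u$. Then $a\wedge a=0$, so $a\otimes a\in\R(\h)_\Co$. The values of the elements of the $\h$-module $\R(\h)$ span an ideal of $\h$. Its complexification contains $a$, so the ideal contains $\f$. This proves (b).

\subsection{Proof of Theorem 5: the algebras with $\cP(\h)=\cP_0(\h)$}

By Theorem 2(II), the next lemma gives (c) in the remaining case. The list is the familiar one of representations with small Dynkin index. We derive it directly.

{\bf Lemma 4.} {\it Let $0\ne\h\subset\so(E)$ be semisimple and irreducible. Suppose that the highest root vector of each simple ideal has rank two on $E_\Co$. Then $\h$ is conjugate to one of the algebras in Theorem} 2(II).

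Proof. The module $E_\Co$ is irreducible or is the sum of two conjugate irreducible modules, so each summand is faithful. Suppose first that $\h$ is the sum of two nonzero ideals $\h_1,\h_2$. A summand has the form $U_1\otimes U_2$ with $\dim U_i\ge2$. On it a nonzero element of $(\h_1)_\Co$ has rank at least $\dim U_2$, and similarly with the indices exchanged. So there is only one summand, and $\dim U_1=\dim U_2=2$. Then $n=4$ and $\dim\h\ge6$, whence $\h=\so_4$.

Let $\h$ be simple. It suffices to find its root system and the nonzero weights of $E_\Co$ with their multiplicities. Indeed, these determine a module without trivial summands, and an orthogonal representation is determined by its complexification.

Place a Cartan subalgebra of $\h$ in one of $\so(E)$. After multiplication by $\sqrt{-1}$ they become Euclidean spaces $\ft\subset\Real^d$, $d=\lfloor n/2\rfloor$, which we identify with their duals. The nonzero weights of $\so(E)$ on $E_\Co$ are $\pm\eps_i$, where $\eps_1,\dots,\eps_d$ is an orthonormal basis. Let $\beps_i$ be the projection of $\eps_i$ to $\ft$. The weights of $\h$ on $E_\Co$ are the $\pm\beps_i$, with one more zero if $n$ is odd. Since $\h\subset\Lambda^2E$,
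\begin{equation}\label{roots}
\text{every root of $\h$ has the form $\pm\beps_i$ or $\pm\beps_i\pm\beps_j$ with $i\ne j$.}
\end{equation}

Every long root $\alpha$ is conjugate to the highest root, so its root vector has rank two. Under the corresponding $\mathfrak{sl}_2$, the nontrivial part of $E_\Co$ is therefore $\Co^3$ or $\Co^2\oplus\Co^2$. The nonzero eigenvalues of the coroot $2\alpha/|\alpha|^2$ are then $2,-2$ or $1,1,-1,-1$. Hence
$$\alpha=\pm\eps_i\qquad\text{or}\qquad\alpha=\pm\eps_i\pm\eps_j.$$
The long roots have equal length and span $\ft$. In the first case $\ft$ is thus a coordinate subspace, and by \eqref{roots} there are no shorter roots. An irreducible root system consisting of vectors $\pm\eps_i$ has rank one, so $\h=\so_3$ and $n=3$.

In the second case, join $i$ and $j$ if some $\pm\eps_i\pm\eps_j$ is a long root. An isolated index $i$ has $\beps_i=0$. Call the other connected components blocks. Reflections in long roots show that any two indices of a block are joined. Number a given block $1,\dots,m$ and change signs of basis vectors so that all $\eps_1-\eps_j$, $1<j\le m$, are roots. The Weyl group then contains all permutations of the block. So its long roots are either all $\eps_i-\eps_j$ (type A) or all $\pm\eps_i\pm\eps_j$ (type D). In type D we have $\beps_i=\eps_i$. In type A,
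$$\beps_i=\eps_i-\tfrac1m(\eps_1+\dots+\eps_m),\qquad|\beps_i|^2=1-\tfrac1m.$$
Long roots have squared length $2$, so short roots, if any, have squared length $1$ or $2/3$. There are three possibilities.

1) {\it There are $k\ge2$ blocks.} The root system is irreducible, so for each block there is a root $\pm\beps_i\pm\beps_j$ with $i$ in this block and $j$ in another. This root is short, whence $|\beps_i|^2+|\beps_j|^2\le1$. So every block has type A and $m=2$. The long roots form $k$ mutually orthogonal pairs, and the root system is $C_k$. The nonzero weights are the halves of the long roots, each taken twice. This is $\fsp_k\subset\so_{4k}$.

2) {\it There is one block, of type D.} By \eqref{roots} the only possible short roots are the $\pm\eps_i$. The root system is $D_m$ or $B_m$, and the nonzero weights are $\pm\eps_1,\dots,\pm\eps_m$. This is $\so_n$.

3) {\it There is one block, of type A.} If there are no short roots, we have the roots and weights of $\su_m\subset\so_{2m}$. A short root is $\pm\beps_i$ or $\pm(\beps_i+\beps_j)$, of squared length $1-1/m$ or $2-4/m$. This forces $m=3$ or $m=4$. For $m=3$ the short roots are the six weights $\pm\beps_i$, and we have $G_2\subset\so_7$. For $m=4$ they are $\pm f_1,\pm f_2,\pm f_3$, where the vectors $f_j=\beps_j+\beps_4$ are orthonormal. The root system is $B_3$ and the nonzero weights are $\frac12(\pm f_1\pm f_2\pm f_3)$. This is $\spin_7\subset\so_8$. $\Box$

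Thus (a), (b) and (c) are equivalent. The last assertion of Theorem 5 follows from Corollary 1. $\Box$

\section{Examples}

Five algebras were excluded by computer in \cite{G1}. We show how Lemmas 2 and 3 exclude them by hand. This section is not needed for the proofs above.

Let $\h$ be irreducible with $\cP(\h)\ne\cP_0(\h)$. Then $c$ maps $\cP(\h)$ onto $E$. In the proof of Lemma 2 we have $cQ=cP=r$, so $c(1+K)^{-1}c^*$ is the identity of $E$. Taking traces gives
\begin{equation}\label{trace}
n=\sum_{i,j}\ip{S(e_i\wedge e_j)}{e_i\wedge e_j}=2\tr_\h(1+K)^{-1}.
\end{equation}
In particular, $n<2\dim\h$ unless $\h$ is abelian.

{\bf Example 1.} This inequality fails for the irreducible copies of $\so_3$ in $\so_7$, $\so_8$ and $\so_9$. It also fails for the extension $\so_3\oplus\Real\subset\so_8$ of the second copy. So $\cP(\h)=\cP_0(\h)$ in these four cases. The root vector has rank $6$, $6$, $8$ and $6$ respectively, and Lemma 3 gives $\cP(\h)=0$.

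{\bf Example 2.} Let $\h=\fsp_2\oplus\Real\subset\so_8$. The operator $K$ equals $\frac12\kappa(\theta)=3$ on $\fsp_2$ and $0$ on the center. The right side of \eqref{trace} is $2(10/4+1)=7\ne8$, so again $\cP(\h)=\cP_0(\h)$. By Lemma 3 all elements of $\cP(\h)$ take values in $\fsp_2$. Hence $\h$ is not weak-Berger.

\begin{thebibliography}{99}

\bibitem{AS} W.~Ambrose, I.~M.~Singer, {\it A theorem on holonomy}, Trans. Amer. Math. Soc. 75 (1953), 428--443.

\bibitem{BI} L.~B\'erard Bergery, A.~Ikemakhen, {\it On the holonomy of Lorentzian manifolds}, Proc. Sympos. Pure Math. 54, Part 2 (1993), 27--40.

\bibitem{G1} A.~S.~Galaev, {\it The spaces of curvature tensors for holonomy algebras of Lorentzian manifolds}, arXiv:math/0304407.

\bibitem{Le} T.~Leistner, {\it On the classification of Lorentzian holonomy groups}, J. Differential Geom. 76 (2007), 423--484.

\bibitem{G3} A.~S.~Galaev, {\it About the classification of the holonomy algebras of Lorentzian manifolds}, arXiv:1211.5965.

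\bibitem{G2} A.~S.~Galaev, {\it One component of the curvature tensor of a Lorentzian manifold}, arXiv:1001.4441.

\bibitem{SW} U.~Semmelmann, G.~Weingart, {\it The Weitzenb\"ock machine}, arXiv:math/0702031.

\bibitem{Ha} M.~Hammerl, {\it A Berger criterion for conformal holonomy}, arXiv:2612.22576.

\bibitem{Be} A.~L.~Besse, {\it Einstein manifolds}, Springer, 1987.

\bibitem{Ca} E.~Calabi, {\it M\'etriques k\"ahl\'eriennes et fibr\'es holomorphes}, Ann. Sci. \'Ecole Norm. Sup. (4) 12 (1979), 269--294.

\bibitem{Br} R.~L.~Bryant, {\it Metrics with exceptional holonomy}, Ann. of Math. (2) 126 (1987), 525--576.

\end{thebibliography}

\end{document}
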